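\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Kl}{\operatorname{Kl}}

\title{Counting trapezoids and an improved restriction estimate for spheres in $F_q^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset F_q^3$ be a sphere of nonzero radius over a finite field of odd order. If $S$ contains no line, we prove that its extension operator maps $L^2\to L^r$ for $r\geq\frac{26}{7}=3.714\ldots$, improving the Stein--Tomas range $r\geq4$ of Iosevich and Koh. If $S$ contains a line, we prove the sharp $L^{r/(r-2)}\to L^r$ estimate for $r>\frac{26}{7}$. The first result extends to every odd dimension $d$. It shows that the Stein--Tomas exponent is optimal exactly for the spheres that contain an affine subspace of dimension $\frac{d-1}{2}$.
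\end{abstract}

\section{Introduction}

Let $F$ be a field with $q$ elements, $q$ odd. Let $x\cdot y$ be a nondegenerate symmetric bilinear form on $F^d$, such as the dot product, and put $Q(x)=x\cdot x$. For $j\neq0$ we consider the sphere $S=\{\xi\in F^d:Q(\xi)=j\}$ and its extension operator
$$(fd\sigma)^\vee(x):=\frac{1}{|S|}\sum_{\xi\in S}f(\xi)e(x\cdot\xi).$$
The restriction problem of Mockenhaupt and Tao \cite{MT} asks for the exponents for which
\begin{equation}\label{eq:ext}
\|(fd\sigma)^\vee\|_{L^r(F^d)}\lesssim\|f\|_{L^p(S,d\sigma)}
\end{equation}
holds with a constant independent of $q$ and $j$. The basic result is the following estimate of Stein--Tomas type, due to Iosevich and Koh \cite{IK}.

\begin{theorem}\label{thm:IK}
The inequality \eqref{eq:ext} holds for $p=2$ and $r\geq\frac{2d+2}{d-1}$.
\end{theorem}

From now on $d\geq3$ is odd. The largest affine subspaces of $S$ then have dimension $\frac{d-1}{2}$ or $\frac{d-3}{2}$. We call $S$ \emph{split} in the first case and \emph{nonsplit} in the second. For the dot product, $S$ is split if and only if $(-1)^{(d-1)/2}j$ is a square, so each case accounts for half of the radii. The indicator function of an $h$-dimensional affine subspace of $S$ shows that \eqref{eq:ext} requires
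\begin{equation}\label{eq:nec}
\frac{d-h}{r}\leq(d-1-h)\Big(1-\frac1p\Big).
\end{equation}
Thus Theorem \ref{thm:IK} is optimal for split spheres. For nonsplit spheres and $p=2$, condition \eqref{eq:nec} only requires $r\geq\frac{2d+6}{d+1}$, which is the conjectured range. This leads to two questions.

\begin{question}\label{q:one}
Can the range of $r$ in Theorem \ref{thm:IK} be improved for nonsplit spheres?
\end{question}
\begin{question}\label{q:two}
Does every sphere in $F^3$ satisfy \eqref{eq:ext} for some $p$ and some fixed $r<4$?
\end{question}

For the paraboloid in $F^3$, with $-1$ not a square, the Stein--Tomas exponent was passed at the outset. Mockenhaupt and Tao obtained $r>\frac{18}{5}$ by relating planar slices of a function to counts of rectangles. Lewko later obtained $r>\frac{188}{53}$ in prime fields \cite{LRect}, then $r>\frac{32}{9}$ in general fields \cite{LBil}, and recently $r>\frac{10}{3}$ in prime fields \cite{LST}. The link with rectangles comes from the fact that the Fourier transform of the paraboloid is a Gauss sum. That of a sphere is a Kloosterman or Sali\'e sum, and progress has been slower. Sharp estimates for spheres in even dimensions were obtained recently in \cite{PX4,Even}, and sharp $L^p\to L^4$ estimates in odd dimensions in \cite{PXodd}. In dimension three the best range we have found in the literature is $r\geq4$.\footnote{We recall, but have not been able to confirm, that an early version of \cite{PX4} announced the range $r>\frac{125}{33}=3.787\ldots$ for nonsplit spheres in $F^3$ with $q$ prime, by horizontal slicing. Theorem \ref{thm:main} improves on that range as well, and holds for all odd $q$.}

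We answer both questions affirmatively. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S\subset F^3$ be nonsplit. Then \eqref{eq:ext} holds for $p=2$ and $r\geq\frac{26}{7}$.
\end{theorem}

\begin{theorem}\label{thm:split}
Let $S\subset F^3$ be split. Then \eqref{eq:ext} holds for $\frac{26}{7}<r<\infty$ and $p=\frac{r}{r-2}$.
\end{theorem}

By \eqref{eq:nec}, the value of $p$ in Theorem \ref{thm:split} cannot be lowered. Theorem \ref{thm:main} is also the base case for higher dimensions.

\begin{theorem}\label{thm:high}
Let $d\geq3$ be odd and let $S\subset F^d$ be nonsplit. Then \eqref{eq:ext} holds for $p=2$ and $r\geq\frac{6d+8}{3d-2}$.
\end{theorem}

Since $\frac{6d+8}{3d-2}<\frac{2d+2}{d-1}$, the Stein--Tomas exponent is optimal precisely for split spheres. We do not reach the conjectured range, which is $r\geq3$ in Theorem \ref{thm:main}.

The proof follows the plan of Lewko's paper \cite{LRect}. There the $L^4$ norm attached to a planar slice is a count of rectangles. Dense grids are removed greedily and handled by a stronger estimate, and what remains has fewer rectangles. For the sphere the $L^4$ norm is a sum over all quadruples in the slice, weighted by three-dimensional exponential sums. Our main observation is that the height above the slice enters only through its square. By positivity we may replace this square by a free variable, and the weight of a noncollinear quadruple becomes a single Kloosterman sum. This sum is small except on isosceles trapezoids, whose fourth vertex is determined by the other three. Rich lines take the place of the grids. We remove them greedily and prove a separate estimate for each of them, and it is only in this estimate that split and nonsplit spheres differ.

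Several other devices are borrowed. Slicing comes from \cite{MT}. A bilinear argument involving trapezoids and rich lines appears, for the paraboloid, in \cite{LBil}. The deduction of Theorem \ref{thm:split} is modeled on the treatment of the hyperbolic paraboloid in \cite{LKak}. Reductions of dimension along isotropic subspaces also occur in \cite{LKak} and, as we recall, in work on even dimensions \cite{PSX}. We claim no novelty for that device.

\section{Notation}

We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends at most on $d$ and the Lebesgue exponents. Norms on $F^d$ use counting measure, and $d\sigma$ is the uniform probability measure on $S$. The symbol $e$ is a nontrivial additive character of $F$, and $\chi$ is the quadratic character, with $\chi(0)=0$. We put
$$\widehat g(\xi)=\sum_xg(x)e(-x\cdot\xi),\qquad M(g)=\|\widehat g\|_{L^2(S,d\sigma)}^2.$$
By duality, \eqref{eq:ext} is equivalent to $\|\widehat g\|_{L^{p'}(S,d\sigma)}\lesssim\|g\|_{r'}$.

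A vector $v\neq0$ is isotropic if $Q(v)=0$, and a subspace is anisotropic if it contains no such vector. A \emph{null plane} in $F^3$ is a translate of $v^\perp$ with $v$ isotropic. For $G\subseteq F^3$ we let $H(G)$ be the largest number of points of $G$ on a null plane if $S$ is split, and we set $H(G)=0$ if $S$ is nonsplit.

\section{Character sum estimates}

Besides Gauss sums we need only the following bounds of Weil. See \cite[Theorems 5.41 and 5.45]{LN}.

\begin{theorem}\label{thm:weil}
The real number $\Kl(k,\lambda):=\sum_{s\neq0}e(ks+\lambda/s)$ satisfies $|\Kl(k,\lambda)|\leq2q^{1/2}$ unless $k=\lambda=0$. If $P\in F[T]$ is monic and not a square, then $|\sum_t\chi(P(t))|\leq(\deg P-1)q^{1/2}$.
\end{theorem}

Recall that for $a\neq0$ we have $\sum_te(at^2+ct)=\chi(a)\mathfrak g\,e(-c^2/4a)$, where $|\mathfrak g|=q^{1/2}$. Detecting the equation $Q(\xi)=c$ with characters and diagonalizing $Q$ gives, for odd $d$ and any $c\in F$,
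\begin{equation}\label{eq:gauss}
\sum_{Q(\xi)=c}e(x\cdot\xi)=q^{d-1}1_{x=0}+\omega q^{\frac d2-1}\sum_{s\neq0}\chi(s)e\Big(sQ(x)+\frac{c}{4s}\Big),
\end{equation}
where $\omega$ is a constant of modulus one. In particular each level set of $Q$ has $q^{d-1}$ points, up to an error of at most $q^{(d-1)/2}$. By Plancherel,
\begin{equation}\label{eq:planch}
M(g)\lesssim q\|g\|_2^2.
\end{equation}

We take $d=3$ until Section \ref{sec:high}. Put $b=j/4$ and
$$\psi(y):=q^{-1/2}\sum_{s\neq0}\chi(s)e(sy+b/s),\qquad Ug(x):=\sum_{y\in F^3}g(y)\psi(Q(x-y)).$$
Note that $\overline\psi=\chi(-1)\psi$. Comparing Fourier transforms in $y$ gives Sali\'e's identity, which says that $\psi(y)$ is a unimodular constant times $\sum_{t^2=jy}e(t)$. Hence
\begin{equation}\label{eq:salie}
|\psi|\leq2,\qquad|\psi(0)|=1,\qquad\psi(y)=0\ \text{ if $jy$ is a nonsquare}.
\end{equation}
Expanding $M(g)$ and using \eqref{eq:gauss}, we obtain
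\begin{equation}\label{eq:TT}
M(g)\lesssim\|g\|_2^2+q^{-1}\sum_x|g(x)|\,|Ug(x)|.
\end{equation}

The next lemma is a special case of known results on sums of products of trace functions \cite{FKM}. We include a direct proof. Call $(\lambda_1,\dots,\lambda_4)\in F^4$ \emph{paired} if its entries can be divided into two pairs of equal elements.

\begin{lemma}\label{lem:four}
The sum $J=\sum_{k\neq0}\prod_{i=1}^4\Kl(k,\lambda_i)$ is $O(q^3)$. It is $O(q^{5/2})$ unless $(\lambda_i)$ is paired.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{thm:weil}. So does the second if some $\lambda_i=0$, because $\Kl(k,0)=-1$. Suppose that $(\lambda_i)$ is not paired and has no zero entry. Adding the term $k=0$, which equals $1$, gives
$$J+1=q\sum_{\substack{s\in(F^*)^4\\ s_1+\dots+s_4=0}}e\Big(\sum_i\lambda_i/s_i\Big).$$
The vectors $s$ fall into $q^2+O(q)$ classes under dilation. Let $N$ be the number of classes on which $\sum\lambda_i/s_i=0$. These contribute $q-1$ each and the others contribute $-1$, so
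$$J+1=q\big(qN-q^2+O(q)\big).$$
It remains to show that $N=q+O(q^{1/2})$.

The classes with $s_1+s_2=0$ contribute at most one to $N$, since $\lambda_1-\lambda_2$ and $\lambda_3-\lambda_4$ are not both zero. Every other class has a unique representative $(x,1-x,-y,y-1)$ with $x,y\notin\{0,1\}$. Its equation is
$$\frac{\lambda_1}{x}+\frac{\lambda_2}{1-x}=\frac{\lambda_3}{y}+\frac{\lambda_4}{1-y}.$$
Let $\rho$ be the common value. There is at most one solution with $\rho=0$. For $\rho\neq0$ the possible $x$ are the roots of $\rho x^2+(\lambda_2-\lambda_1-\rho)x+\lambda_1$, and neither $0$ nor $1$ is a root. Their number is $1+\chi(\Delta_{12}(\rho))$, where
$$\Delta_{12}(\rho)=\rho^2-2(\lambda_1+\lambda_2)\rho+(\lambda_1-\lambda_2)^2.$$
Defining $\Delta_{34}$ in the same way, we get
$$N=\sum_\rho\big(1+\chi(\Delta_{12}(\rho))\big)\big(1+\chi(\Delta_{34}(\rho))\big)+O(1).$$
The two quadratics have nonzero discriminants $16\lambda_1\lambda_2$ and $16\lambda_3\lambda_4$. They are distinct, since otherwise $\{\lambda_1,\lambda_2\}=\{\lambda_3,\lambda_4\}$. Thus none of $\Delta_{12}$, $\Delta_{34}$ and $\Delta_{12}\Delta_{34}$ is a square, and Theorem \ref{thm:weil} finishes the proof.
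\end{proof}

We can now prove the estimate that will be applied to the structured pieces.

\begin{lemma}\label{lem:line}
Let $g$ be supported on a line $\ell\subset F^3$ whose direction is not isotropic. There is a set $Z$, which is a union of at most two null planes and is empty if $S$ is nonsplit, such that
$$\sum_{x\notin Z}|Ug(x)|^4\lesssim q^{7/2}\|g\|_2^4.$$
\end{lemma}

\begin{proof}
After a translation, $\ell=Fv$ with $\alpha=Q(v)\neq0$. We regard $g$ as a function on $F$. For $x=tv+w$ with $w\in v^\perp$ we have $Ug(x)=u(t,Q(w))$, where
$$u(t,k)=\sum_{\tau\in F}g(\tau)\psi\big(\alpha(t-\tau)^2+k\big).$$
Put $\lambda_\xi=b-\xi^2/4\alpha$. Evaluating a Gauss sum gives
$$\sum_t\psi(\alpha t^2+k)e(-t\xi)=\chi(\alpha)\mathfrak gq^{-1/2}\Kl(k,\lambda_\xi).$$
Therefore, with $\widehat g$ denoting the Fourier transform on $F$,
$$\sum_{k\neq0}\sum_t|u(t,k)|^4\leq q^{-3}\sum_{\xi_1+\xi_2=\xi_3+\xi_4}\ \prod_{i=1}^4|\widehat g(\xi_i)|\ \Big|\sum_{k\neq0}\prod_{i=1}^4\Kl(k,\lambda_{\xi_i})\Big|.$$
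By Young's inequality, the sum of $\prod|\widehat g(\xi_i)|$ over all these quadruples is at most $q\|\widehat g\|_2^4=q^3\|g\|_2^4$. We have $\lambda_\xi=\lambda_{\xi'}$ only when $\xi'=\pm\xi$. So the sum over the quadruples with $(\lambda_{\xi_i})$ paired is $O(\|\widehat g\|_2^4)=O(q^2\|g\|_2^4)$. Lemma \ref{lem:four} now bounds the last display by $O(q^{5/2}\|g\|_2^4)$. Each $k\neq0$ equals $Q(w)$ for at most $q+1$ vectors $w\in v^\perp$. Hence the points $x$ with $Q(w)\neq0$ contribute $O(q^{7/2}\|g\|_2^4)$.

Consider the points with $Q(w)=0$. If $v^\perp$ is anisotropic they form the line $\ell$, and contribute at most $16q\|g\|_1^4\leq16q^3\|g\|_2^4$. We then take $Z$ empty. Otherwise they form two null planes, and if $S$ is split we take these as $Z$.

In the remaining case $S$ is nonsplit and $v^\perp$ contains an isotropic vector $w$. Then $j\alpha$ is a nonsquare, for otherwise some multiple $\xi$ of $v$ would lie on $S$, and so would the line $\xi+Fw$. By \eqref{eq:salie} we have $|u(t,0)|=|g(t)|$. The two planes therefore contribute at most $2q\|g\|_4^4\leq2q\|g\|_2^4$, and we take $Z$ empty.
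\end{proof}

\section{Counting trapezoids}

Choose $\nu\in F^3$ with $Q(\nu)\neq0$ such that $\Pi=\nu^\perp$ is anisotropic. This is possible because $Q$ takes every value, and the discriminant of $\nu^\perp$ is that of $Q$ divided by $Q(\nu)$.

A noncollinear quadruple in $\Pi$ is an \emph{isosceles trapezoid} if, after reordering, $a_1\neq a_2$ and
\begin{equation}\label{eq:trap}
a_3-a_4=\tau(a_1-a_2)\ \text{ for some }\tau\in F,\qquad(a_1-a_2)\cdot(a_1+a_2-a_3-a_4)=0.
\end{equation}
Suppose that a set $A\subseteq\Pi$ is partitioned into blocks. We call an ordered pair \emph{separated} if its points lie in different blocks. We call $(a_1,a_2,a_3,a_4)$ separated if both $(a_1,a_2)$ and $(a_3,a_4)$ are.

\begin{lemma}\label{lem:count}
Let $A\subseteq\Pi$ have $m$ points. Then $A$ contains $O(m^3)$ isosceles trapezoids. Moreover, $A$ can be partitioned into blocks, each contained in a line, so that there are $O(m^3)$ separated collinear quadruples.
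\end{lemma}

\begin{proof}
Substituting the first equation of \eqref{eq:trap} into the second gives
$$\tau Q(a_1-a_2)=(a_1-a_2)\cdot(2a_3-a_1-a_2).$$
Since $\Pi$ is anisotropic, $a_1,a_2,a_3$ determine $\tau$ and hence $a_4$. This proves the first claim.

For the second we select blocks greedily. As long as some line contains more than $m^{1/2}$ of the remaining points, we remove those points as one block. This gives blocks $A_1,\dots,A_n$ on distinct lines $\ell_1,\dots,\ell_n$, with $n\leq m^{1/2}$. Each point left over forms a block by itself.

Fix a line $\ell$. Call a point of $A\cap\ell$ foreign unless $\ell=\ell_i$ for some $i$ and the point belongs to $A_i$. Each $A_i$ supplies at most one foreign point, and the leftover points supply at most $m^{1/2}$. A separated pair on $\ell$ contains a foreign point, so there are at most $4m^{1/2}|A\cap\ell|$ such pairs. The number of separated collinear quadruples is thus at most
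$$16m\sum_{\ell:\,|A\cap\ell|\geq2}|A\cap\ell|^2\leq32m^3.\qedhere$$
\end{proof}

These configurations enter through the correlation
$$W(a_1,a_2,a_3,a_4):=\sum_{x\in\Pi}\sum_{h\in F}\prod_{i=1}^4\psi\big(Q(x-a_i)+h\big).$$
By \eqref{eq:salie} we always have $|W|\leq16q^3$.

\begin{lemma}\label{lem:W}
Let $a_1,\dots,a_4\in\Pi$, with at least three of them distinct. If they are collinear or form an isosceles trapezoid, then $|W|\lesssim q^{5/2}$. Otherwise $|W|\leq2q^{3/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\{s\in F^4:\sum s_i=0,\ \sum s_ia_i=0\}$ be the space of affine relations, and put $P(s)=\sum s_iQ(a_i)$. Insert the definition of $\psi$, with a variable $s_i$ for the $i$th factor. The sum over $h$ forces $\sum s_i=0$, which removes the term in $Q(x)$. The sum over $x$ then forces $\sum s_ia_i=0$. Hence
$$W=q\sum_{s\in\mathcal R\cap(F^*)^4}\chi(s_1s_2s_3s_4)\,e\Big(P(s)+b\sum_i1/s_i\Big).$$
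The factor $\chi(s_1s_2s_3s_4)$ is invariant under dilation. Letting $c$ run over representatives for the dilation classes of $\mathcal R\cap(F^*)^4$, we get
\begin{equation}\label{eq:WK}
|W|\leq q\sum_c\Big|\Kl\Big(P(c),\,b\sum_i1/c_i\Big)\Big|.
\end{equation}

Suppose first that the points are collinear, say $a_i=a+\tau_iv$. Then $\dim\mathcal R=2$, and $P(s)=Q(v)\sum s_i\tau_i^2$ on $\mathcal R$. Three of the $\tau_i$ are distinct, so by Vandermonde's determinant this linear form is not zero. Thus \eqref{eq:WK} has at most $q+1$ terms, and at most one has $P(c)=0$. Theorem \ref{thm:weil} gives $|W|\lesssim q^{5/2}$.

If the points are not collinear then $\dim\mathcal R=1$, and \eqref{eq:WK} has at most one term. So $|W|\leq q^2$, and $|W|\leq2q^{3/2}$ unless $P(c)=\sum1/c_i=0$. In that case the first and third elementary symmetric functions of the $c_i$ vanish, so the polynomial $\prod(T-c_i)$ is even. After reordering, $c_2=-c_1$ and $c_4=-c_3$. The relation becomes
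$$c_1(a_1-a_2)+c_3(a_3-a_4)=0,$$
and $a_1\neq a_2$ because the points are not collinear. Finally,
$$0=P(c)=c_1(a_1-a_2)\cdot(a_1+a_2-a_3-a_4).$$
Thus the points form an isosceles trapezoid.
\end{proof}

\begin{proposition}\label{prop:slice}
Let $|g|\leq1$ be supported on a set $A$ of $m$ points in a translate of $\Pi$. Then for every $G\subseteq F^3$,
$$\sum_{x\in G}|Ug(x)|\lesssim|G|^{3/4}\big(q^{3/8}m+q^{7/8}m^{1/2}\big)+mH(G).$$
\end{proposition}

\begin{proof}
We may assume that $A\subseteq\Pi$. Let $\{A_i\}$ be all the blocks given by Lemma \ref{lem:count}, including the single points, and put $g_i=g1_{A_i}$. Each block lies on a line in $\Pi$, so Lemma \ref{lem:line} applies to $g_i$ and gives a set $Z_i$. Write
$$|Ug|^2=\sum_i|Ug_i|^2+B,\qquad B=\sum_{i\neq k}Ug_i\,\overline{Ug_k}.$$
Since $|Ug_i|\leq2|A_i|$, it follows that
\begin{equation}\label{eq:three}
|Ug|\leq|B|^{1/2}+\Big(\sum_i|Ug_i|^21_{Z_i^c}\Big)^{1/2}+2\sum_i|A_i|1_{Z_i}=:I+II+III.
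\end{equation}
The sum of $III$ over $G$ is at most $4mH(G)$. By Minkowski's inequality and Lemma \ref{lem:line},
$$\|II\|_4^2\leq\sum_i\|1_{Z_i^c}Ug_i\|_4^2\lesssim q^{7/4}m.$$

To treat $I$, define for $x\in\Pi$ and $h\in F$
$$B^*(x,h)=\sum_{(a,a')\text{ separated}}g(a)\overline{g(a')}\,\psi\big(Q(x-a)+h\big)\,\overline{\psi\big(Q(x-a')+h\big)}.$$
Then $B(x+z\nu)=B^*(x,z^2Q(\nu))$. Each $h$ equals $z^2Q(\nu)$ for at most two values of $z$. Using $\overline\psi=\chi(-1)\psi$, we obtain
$$\|I\|_4^4=\|B\|_2^2\leq2\sum_{x\in\Pi}\sum_{h\in F}|B^*(x,h)|^2\leq2\sum_{(a_1,\dots,a_4)\text{ separated}}|W(a_1,\dots,a_4)|.$$
There are $O(m^2)$ quadruples with fewer than three distinct points, and for these we use $|W|\leq16q^3$. Applying Lemmas \ref{lem:count} and \ref{lem:W} to the others gives
$$\|I\|_4^4\lesssim q^{3/2}m^4+q^{5/2}m^3+q^3m^2\lesssim q^{3/2}m^4+q^{7/2}m^2.$$
We finish by summing \eqref{eq:three} over $G$ and applying H\"older's inequality to $I$ and $II$.
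\end{proof}

\section{A $3$-d restriction estimate}

Let $|g|\leq1$ be supported on $G\subseteq F^3$, where $|G|\leq n$ and $n\geq1$ is real. Split $G$ along the $q$ translates of $\Pi$, into slices of sizes $m_z$. Then $\sum m_z\leq n$ and $\sum m_z^{1/2}\leq(qn)^{1/2}$. Applying Proposition \ref{prop:slice} to each slice and using \eqref{eq:TT} gives
\begin{equation}\label{eq:new}
M(g)\lesssim n+q^{3/8}n^{5/4}+q^{-5/8}n^{7/4}+q^{-1}nH(G).
\end{equation}
We combine this with the two standard bounds in three ranges of $n$. Put $n_0=q^{13/6}$.
\begin{itemize}
\item If $n\leq q^{11/6}$, then \eqref{eq:TT} and $|\psi|\leq2$ give $M(g)\lesssim n+q^{-1}n^2\lesssim n^{16/11}$.
\item If $q^{11/6}\leq n\leq n_0$, we use \eqref{eq:new}. Here $q^{3/8}n^{5/4}\leq n^{16/11}$ and $q^{-5/8}n^{7/4}=n^{19/13}(n/n_0)^{15/52}$.
\item If $n\geq n_0$, then \eqref{eq:planch} gives $M(g)\lesssim qn=n^{19/13}(n_0/n)^{6/13}$.
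\end{itemize}
Since $\frac{19}{13}-\frac{16}{11}=\frac1{143}$, in all three ranges we have
\begin{equation}\label{eq:level}
M(g)\lesssim n^{19/13}\Big(n^{-1/143}+\min\Big\{\frac{n}{n_0},\frac{n_0}{n}\Big\}^{1/4}\Big)+q^{-1}nH(G).
\end{equation}
The decay away from $n=n_0$ yields the endpoint, by the following standard argument (compare \cite{IKL}).

\begin{lemma}\label{lem:sum}
Let $d\geq3$, $\gamma>1$ and $\delta>0$. Suppose that
$$M(g)\lesssim n^{1+1/\gamma}\Big(n^{-\delta}+\min\Big\{\frac{n}{q^\gamma},\frac{q^\gamma}{n}\Big\}^\delta\Big)$$
whenever $n\geq1$ and $|g|\leq1$ is supported on at most $n$ points of $F^d$. Then \eqref{eq:ext} holds for $p=2$ and $r\geq\frac{2\gamma}{\gamma-1}$, with a constant that also depends on $\gamma$ and $\delta$.
\end{lemma}

\begin{proof}
Let $\rho=\frac{2\gamma}{\gamma+1}$, the exponent dual to $\frac{2\gamma}{\gamma-1}$, and suppose that $\|g\|_\rho=1$. For $i\geq0$ let $g_i$ be the part of $g$ where $2^{-i-1}<|g|\leq2^{-i}$. Its support has at most $n_i=2^{(i+1)\rho}$ points. As $n_i^{1+1/\gamma}=4^{i+1}$, the hypothesis applied to $2^ig_i$ gives
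$$M(g_i)^{1/2}\lesssim n_i^{-\delta/2}+\min\{n_i/q^\gamma,q^\gamma/n_i\}^{\delta/2}.$$
The sum over $i$ is bounded, which proves the case $r=\frac{2\gamma}{\gamma-1}$. Larger $r$ follow because $L^r(F^d)$ norms decrease with $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $H(G)=0$. Apply Lemma \ref{lem:sum} to \eqref{eq:level}, with $\gamma=\frac{13}{6}$ and $\delta=\frac1{143}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We first show that
\begin{equation}\label{eq:restricted}
\|\widehat g\|_{L^{13/7}(S,d\sigma)}\lesssim n^{19/26}
\end{equation}
whenever $|g|\leq1$ is supported on a set $G$ of $n$ points.

Suppose that $|g_1|\leq1$ is supported on $k$ points of a translate of $v^\perp$, with $v$ isotropic. Then $|\widehat{g_1}|$ is constant on each of the $q^2$ lines parallel to $v$. By Plancherel, the squares of these $q^2$ values sum to at most $q^2k$. Each such line outside $v^\perp$ meets $S$ exactly once, and $|S\cap v^\perp|\leq2q$. Cauchy--Schwarz and $k\leq q^2$ therefore give
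\begin{equation}\label{eq:L1}
\|\widehat{g_1}\|_{L^1(S,d\sigma)}\lesssim k^{1/2}+q^{-1}k\lesssim k^{1/2}.
\end{equation}

Now decompose $G$ greedily. At each step remove the points on a null plane that contains as many of the remaining points as possible. Put $K_0=qn^{6/13}$. Let $G'$ be the union of the pieces with fewer than $K_0$ points. For $K=K_0,2K_0,4K_0,\dots$, let $G_K$ be the union of the pieces with size in $[K,2K)$. The greedy choice ensures that $H(G')<K_0$ and $H(G_K)<2K$. Also $G_K$ is empty unless $K\leq\min\{n,q^2\}$.

By \eqref{eq:level} we have $M(g1_{G'})\lesssim n^{19/13}$, so this part satisfies \eqref{eq:restricted}. For $g_K=g1_{G_K}$, \eqref{eq:level} gives $M(g_K)\lesssim nK/q$. There are at most $n/K$ pieces in $G_K$, so \eqref{eq:L1} gives $\|\widehat{g_K}\|_{L^1(S,d\sigma)}\lesssim nK^{-1/2}$. By H\"older's inequality,
$$\|\widehat{g_K}\|_{L^{13/7}(S,d\sigma)}\lesssim\big(nK^{-1/2}\big)^{1/13}\big(nK/q\big)^{6/13}=n^{7/13}q^{-6/13}K^{11/26}.$$
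The sum over $K$ is geometric, and $K^{11/26}\leq n^{5/26}q^{6/13}$ when $K\leq\min\{n,q^2\}$. This proves \eqref{eq:restricted}.

Thus $g\mapsto\widehat g|_S$ has restricted type $(\frac{26}{19},\frac{13}{7})$, and it trivially has type $(1,\infty)$. The Marcinkiewicz theorem for restricted types \cite[Chapter V]{SW} gives strong type at each intermediate pair whose first exponent does not exceed its second. The intermediate pairs are $(r',\frac r2)$ with $\frac{26}{7}<r<\infty$, and all of them qualify. Duality completes the proof.
\end{proof}

\section{Higher dimensions}\label{sec:high}

We now prove Theorem \ref{thm:high}. Let $d=2k+3$ with $k\geq1$, and let $S\subset F^d$ be nonsplit. Choose $R$ uniformly at random among the $k$-dimensional subspaces on which $Q$ vanishes. The quotient $R^\perp/R$ is a nondegenerate space of dimension three. Let $S_R$ be its sphere $\{Q=j\}$, whose preimage in $R^\perp$ is $S\cap R^\perp$. A line in $S_R$ would lift to an affine subspace of $S$ of dimension $k+1$, so $S_R$ is nonsplit.

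By Witt's theorem, the isometry group of $Q$ is transitive on the nonzero vectors in each level set of $Q$. Averaging the uniform measure on $S\cap R^\perp$ over $R$ therefore gives $d\sigma$.

For each coset $C=x_C+R^\perp$ define a function on $R^\perp/R$ by $g_C(y+R)=\sum_{w\in R}g(x_C+y+w)$. For $\xi\in R^\perp$ we have
$$\widehat g(\xi)=\sum_Ce(-x_C\cdot\xi)\,\widehat{g_C}(\xi+R).$$
Distinct cosets $C$ give distinct characters $w\mapsto e(-x_C\cdot w)$ of $R$. Averaging first over $\xi$ in a coset of $R$, we find that
$$M(g)=\mathbb E_R\sum_C\|\widehat{g_C}\|_{L^2(S_R,d\sigma)}^2.$$
By Theorem \ref{thm:main}, each term is $O(\|g_C\|_{26/19}^2)$, and $\|g_C\|_{26/19}^2\leq\|g_C\|_1^{12/13}\|g_C\|_2^{14/13}$. H\"older's inequality gives
\begin{equation}\label{eq:X}
M(g)\lesssim X_1^{6/13}X_2^{7/13},\qquad X_i:=\mathbb E_R\sum_C\|g_C\|_i^2.
\end{equation}

Let $|g|\leq1$ be supported on $G$, with $|G|\leq n$. Then
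$$X_1\leq\sum_{x,y\in G}\mathbb P(x-y\in R^\perp),\qquad X_2\leq\sum_{x,y\in G}\mathbb P(x-y\in R).$$
The orbit of a vector $v\neq0$ has $\gtrsim q^{2k+2}$ elements, and $O(q^{k+2})$ of them lie in $R^\perp$. Hence $\mathbb P(v\in R^\perp)\lesssim q^{-k}$. In the same way $\mathbb P(v\in R)\lesssim q^{-k-2}$, and this probability vanishes unless $Q(v)=0$.

When $c=0$, the last term of \eqref{eq:gauss} has modulus at most $q^{k+1}$. By Plancherel, the number of pairs $x,y\in G$ with $Q(x-y)=0$ is then at most $q^{-1}n^2+q^{k+1}n$. It follows that
$$X_1\lesssim n+q^{-k}n^2,\qquad X_2\lesssim n+q^{-k-3}n^2.$$

Put $\gamma=k+\frac{13}{6}=\frac{3d+4}{6}$. If $n\leq q^\gamma$ then $X_2\lesssim n$, and \eqref{eq:X} gives
$$M(g)\lesssim n+n\,(n/q^k)^{6/13}=n^{1+1/\gamma}\Big(n^{-1/\gamma}+(n/q^\gamma)^{\frac6{13}-\frac1\gamma}\Big).$$
The exponent $\frac6{13}-\frac1\gamma$ is positive because $k\geq1$. If $n\geq q^\gamma$, then \eqref{eq:planch} gives
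$$M(g)\lesssim qn=n^{1+1/\gamma}(q^\gamma/n)^{1/\gamma}.$$
Lemma \ref{lem:sum} now yields \eqref{eq:ext} for $p=2$ and $r\geq\frac{2\gamma}{\gamma-1}=\frac{6d+8}{3d-2}$, which proves Theorem \ref{thm:high}.

\end{document}
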